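\documentclass[a4paper]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\puct}{\mathfrak p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\tf}{\mathsf t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Convex Cauchy surfaces in generic space-times]{On convex Cauchy surfaces in generic flat space-times with particles}
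\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante and Seppi parameterized the maximal globally hyperbolic flat space-times with particles that contain a uniformly convex Cauchy surface by the tangent bundle of Teichm\"uller space. They showed that the convexity hypothesis can fail, and asked how restrictive it is. We prove that it holds on an open, dense set of full measure in the moduli space, for all cone angles in $(0,2\pi)$ giving negative Euler characteristic.

The proof identifies the obstruction. A space-time with no uniformly convex Cauchy surface contains a group of particles which, from outside, is indistinguishable from a single particle without spin. Consequently every space-time becomes convex after finitely many such groups are fused. No completeness or non-collision hypothesis is made.
\end{abstract}

\maketitle

\section{Introduction}

The link between three-dimensional gravity and Teichm\"uller theory goes back to Mess \cite{Mess}. He proved that a maximal globally hyperbolic flat space-time whose Cauchy surface $S$ is closed, of genus at least two, contains a strictly convex Cauchy surface. Up to time reversal, these space-times are parameterized by the tangent bundle of the Teichm\"uller space of $S$.

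Massive particles are modelled by cone singularities along timelike lines \cite{tH,BG,BBS}. Fix a closed oriented surface $S$, points $\puct=\{p_1,\dots,p_k\}$ and angles $\theta_i=2\pi(1+\beta_i)\in(0,2\pi)$. The \emph{mass} of the $i$-th particle is $m_i=2\pi-\theta_i$. Throughout the paper we assume
\[
\chi(S,\bb)=\chi(S)+\sum\beta_i<0 .
\]
Let $\cS(S,\bb)$ be the space of marked maximal globally hyperbolic flat (MGHF) structures on $S\times\R$ with these particles. We call such a space-time \emph{convex} if it contains a uniformly convex Cauchy surface, that is, one whose shape operator is bounded and uniformly definite. The two possible signs give subsets $\cS_+(S,\bb)$ and $\cS_-(S,\bb)$, exchanged by time reversal. The classification theorem of Bonsante and Seppi \cite[Corollary G]{BS} is a bijection
\[
\cS_+(S,\bb)\longrightarrow T\cT(S,\puct)
\]
onto the tangent bundle of the Teichm\"uller space of the punctured surface.

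Convexity is no longer automatic in this setting. In \cite[Section 6]{BS} non-convex space-times are obtained by splitting a particle into two parallel ones, and the problem of understanding how much of $\cS(S,\bb)$ the classification covers is left open. Chen and Tamburelli \cite{CT} later constructed foliations by surfaces of constant mean curvature for angles less than $\pi$, again assuming convexity. Brunswic \cite{Bru} obtained a classification without that assumption for extreme BTZ lines, the limiting case of zero angles. Here we address the problem in the whole range $(0,2\pi)$.

\subsection*{Clusters}
Let $C_\Theta$ be the Euclidean cone of angle $\Theta$.

\begin{defi}
A closed disc $\Delta$ in a Cauchy surface has a \emph{round collar} of angle $\Theta\in(0,2\pi)$ if a neighborhood of $\partial\Delta$ in the surface is totally geodesic and isometric to a neighborhood of a circle about the apex of $C_\Theta$, with $\partial\Delta$ corresponding to the circle and $\Delta$ lying on the side of the apex. Such a disc is a \emph{cluster} if it meets at least two particles and their total mass is at most $2\pi-\Theta$.
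\end{defi}

\begin{thmx}\label{thm:main}
Every space-time in $\cS(S,\bb)$ is convex or contains a cluster.
\end{thmx}

To \emph{fuse} a cluster is to replace it by the totally geodesic disc of $C_\Theta$ with the same collar, and to take the maximal development of the new surface. This reduces the number of particles and does not increase $\chi(S,\bb)$. Induction therefore gives the following.

\begin{corx}\label{cor:fusion}
Every non-convex space-time in $\cS(S,\bb)$ becomes convex after at most $k-1$ fusions.
\end{corx}

The holonomy around a cluster fixes a timelike line pointwise, whereas a generic elliptic isometry translates along its axis. This leads to our answer to the question of \cite{BS}. The topology and the null sets of $\cS(S,\bb)$ are defined by deforming the holonomy, see Subsection \ref{ss:deform}.

\begin{thmx}\label{thm:generic}
For all angles in $(0,2\pi)$ with $\chi(S,\bb)<0$, the set $\cS_+(S,\bb)\cup\cS_-(S,\bb)$ is open, dense and of full measure in $\cS(S,\bb)$. Thus, up to time reversal, $T\cT(S,\puct)$ parameterizes all MGHF space-times with these particles outside a closed, nowhere dense null set.
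\end{thmx}

\begin{remark}
The condition $\chi(S,\bb)<0$ is necessary, since otherwise no space-time is convex, by the Gauss--Bonnet formula. The exceptional set cannot be removed in general, because of the examples in \cite{BS}. It is empty when no two masses have sum less than $2\pi$, which includes the case of angles less than $\pi$ anticipated there. We do not claim that the alternatives in Theorem \ref{thm:main} exclude each other, and we do not classify the geometry inside a cluster.
\end{remark}

\subsection*{The method}
We smooth the particles and run the mean curvature flow of Ecker and Huisken \cite{EH}. As $\chi(S,\bb)<0$, the Gauss--Bonnet formula forces the flow out of every compact set. (Mean curvature flow was combined with Gauss--Bonnet in \cite{CSV}, for smooth space-times with positive cosmological constant.) The resulting surfaces, rescaled if necessary, converge without collapse, although several particles may converge to the same point. The main task is to show that the holonomy around such a group has \emph{exactly} zero spin before passing to the limit.

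The estimates rest on a convexity property of the squared Lorentzian distance, in the spirit of Harris' triangle comparison \cite{Har}. The use of concave Busemann functions comes from the splitting theorem of \cite{BEMG}, and our asymptotic law of cosines imitates the cone at infinity of a non-negatively curved Riemannian manifold.

\subsection*{Outline of the paper}
Section \ref{sec:dist} contains the estimates on the Lorentzian distance. In Section \ref{sec:flow} we construct the surfaces and their limit. Section \ref{sec:rays} studies space-times with arbitrarily long timelike curves. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:generic} in Section \ref{sec:generic}.

\section{Lorentzian distance in space-times with particles}\label{sec:dist}

\subsection{Flat space-times with particles}
The model of a particle is
\[
\R^{2,1}_\theta=C_\theta\times\R,\qquad g=|z|^{2\beta}|dz|^2-dt^2,\qquad \theta=2\pi(1+\beta),
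\]
and $r$ denotes the distance from the axis. The coordinates $(z,t)$ define the smooth structure. We fix $M\in\cS(S,\bb)$ and write $M^*$ for its regular part. Our Cauchy surfaces are spacelike, and near a particle they are graphs $t=f(z)$ with $\|df\|_g\to0$ at the axis. We use the existence and uniqueness of maximal globally hyperbolic extensions, see \cite{CBG} and, for particles, \cite{BBS} and \cite[Section 4.3]{BS}. A timelike vector field equal to $\partial_t$ near the particles identifies all Cauchy surfaces with $(S,\puct)$, and every spacelike graph over $S$ is a Cauchy surface.

The cones $|\dot z|\le|z|^{-\beta}\dot t$ form a closed cone structure. A closed cone structure with a Cauchy hypersurface has a smooth Cauchy temporal function \cite{Min}. So there is a smooth proper function $\tf:M\to\R$ whose differential is positive on future causal vectors and whose level sets are Cauchy surfaces. Flattening $\tf^{-1}(0)$ near the particles, we get a smooth Cauchy surface $S_0\subset\{|\tf|<1\}$ which is horizontal near them.

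Let $d$ be the Lorentzian distance, and write $x\ll y$ if $d(x,y)>0$. By the usual limit curve argument, $d$ is continuous and is realized by causal curves, called \emph{maximizers}. In the model, a timelike maximizer projects to a shortest path of constant speed in $C_\theta$. Since $\theta<2\pi$, a non-constant shortest path does not pass through the apex. Hence a timelike maximizer either lies in a particle or is a geodesic with interior in $M^*$. Unless otherwise stated, it is parameterized affinely by $[0,1]$. The signed distance $\tau_0=d(S_0,\cdot)-d(\cdot,S_0)$ satisfies
\begin{equation}\label{eq:upper}
d(x,y)\le|\tau_0(x)|+|\tau_0(y)| .
\end{equation}

We denote by $|\cdot|$ the Euclidean norm of $\R^{2,1}$, by $\la\cdot,\cdot\ra$ the Minkowski product, and by $e_0$ the future unit vertical vector. A \emph{box} of size $\varrho$ is an isometric immersion $\phi:\{|p|<\varrho\}\to M^*$ preserving the time orientation. Its center is $\phi(0)$.

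\subsection{Domains of dependence}
We write $D(V)$ for the domain of dependence of $V$.

\begin{lemma}\label{lm:dep}
Let $\Sigma$ be a smooth Cauchy surface of $M$.
\begin{enumerate}
\item If $V\subset\Sigma$ is open, $D(V)$ has no proper extension with Cauchy surface $V$.
\item Let $\Gamma\subset\R^{2,1}$ be a spacelike graph over a round disc, and let $\iota:\Gamma\to\Sigma\cap M^*$ be an immersion preserving both fundamental forms. Then $\iota$ extends to an isometric immersion $D(\Gamma)\to M^*$. If $\iota$ is injective, the extension is an embedding with causally convex image.
\item Let $\Delta\subset\Sigma$ be a disc with a round collar of angle $\Theta$ and boundary radius $r_0$. Suppose it meets exactly one particle, of angle $\theta$. Then $\Theta=\theta$, and $D(\operatorname{int}\Delta)$ is isometric to the diamond $\{|t|+r<r_0\}\subset\R^{2,1}_\theta$.
\end{enumerate}
\end{lemma}

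\begin{proof}
(1) Glue such an extension $E$ to $M$ along $D(V)$. Suppose that $x_j\in D(V)$, say in $J^+(V)$, converge to $x\in M$ and to $x'\in E$. Global hyperbolicity of $E$ keeps the sets $J^-(x_j)\cap\Sigma$ in a compact set $K\subset V$. The set $J^-(x)\cap\Sigma$ is either $\{x\}$ or the closure of $I^-(x)\cap\Sigma$, so it lies in $K$ too. Thus $x\in D(V)$ and $x=x'$. The glued space is therefore Hausdorff. It has $\Sigma$ as a Cauchy surface, so it equals $M$.

(2) Put $V=\iota(\Gamma)$. By (1), $D(V)$ is the maximal development of $V$. Its universal cover is maximal as well. Indeed, $\pi_1(V)$ acts on the maximal extension of the cover. The action is proper, because it is proper on the Cauchy surface, and free, because $\pi_1(V)$ is torsion-free. The quotient is an extension of $D(V)$, hence equals $D(V)$.

Now $\Gamma$ lifts injectively to the cover, since the developing map is injective on it. By the argument of (1), the domain of dependence of the lift is maximal, so it contains $D(\Gamma)$. If $\iota$ is injective, $D(\Gamma)$ embeds in $D(V)$ with the same Cauchy surface, and so its image is causally convex.

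(3) The holonomy of the punctured disc is generated by a non-trivial rotation. So $t$, $r$ and $\partial_t$ are globally defined on $D(\operatorname{int}\Delta)$, and $t,r$ are constant on $\partial\Delta$. If $I$ is the induced metric, $g_E=I+dt^2$ is a Euclidean metric on $\Delta$ with one cone point. The $g_E$-gradient of $r^2/2$ is homothetic and points outwards along $\partial\Delta$. Its backward flow eventually maps $\Delta$ homothetically onto a small round disc about the cone point. Hence $(\Delta,g_E)$ is the disc of radius $r_0$ in $C_\theta$. Projection along $\partial_t$, together with the function $t$, embeds $D(\operatorname{int}\Delta)$ in the diamond, and $\operatorname{int}\Delta$ is a Cauchy surface of the diamond. We conclude by (1).
\end{proof}

\subsection{Convexity of the squared distance}

\begin{lemma}\label{lm:convex}
Let $y\in M$, and let $F$ be $d(\cdot,y)^2$ or $d(y,\cdot)^2$. For $x\in M^*$ with $F(x)>0$, let $w\in T_xM$ be the initial velocity of a maximizer, future or past directed accordingly, from $x$ to $y$.
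\begin{enumerate}
\item For small $e\in T_xM$,
\begin{equation}\label{eq:hinge}
F(\exp_xe)\ge-\la w-e,w-e\ra .
\end{equation}
\item If $\zeta$ is a geodesic of $M^*$ or a particle, $F(\zeta(s))+s^2\la\dot\zeta,\dot\zeta\ra$ is convex on every interval where $F>0$.
\item For a box $\phi$, the function $F\circ\phi+|p|^2$ is convex. If $\phi$ has center $x$ and size $\varrho$, and $F\le C$ on its image, then $|d\phi^{-1}(w)|\le(C+\varrho^2)/2\varrho$.
\item Inequality \eqref{eq:hinge} holds whenever $\exp_x(se)$ is defined for $s\in[0,1]$, lies in $M^*$ for $s<1$, and $w-se$ is timelike for all $s\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A thin cone with vertex $y$ around the maximizer avoids the particles, except possibly at $y$. Developing it gives (1). Thus the continuous function in (2) has a local affine support from below at each point, so it is convex. A segment of a particle is a limit of parallel regular geodesics, which completes (2). The function in (3) also has local affine supports, by (1) where $F>0$ and trivially where $F=0$. Its support at the origin has slope $2|d\phi^{-1}(w)|$, whence the estimate. Finally, (1) and (2) give $F(\exp_x se)\ge-\la w-se,w-se\ra$ as long as $F$ stays positive. Under the assumptions of (4) the right-hand side is positive on $[0,1]$, so $F$ does stay positive.
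\end{proof}

Fix a finite set $\cO\subset M^*$ with $S_0\subset I^+(\cO)$. For each $y\in J^+(S_0)$ there is $o\in\cO$ with $d(o,y)>\tau_0(y)$. On compact subsets of $M^*$ we measure vectors with an auxiliary Riemannian norm.

\begin{lemma}\label{lm:harnack}
For every compact $K\subset M^*$ there is $C$ such that, for $x\in K$ and $y\in J^+(S_0)$,
\[
|d(x,y)^2-\tau_0(y)^2|\le C(1+\tau_0(y)),\qquad |w|\le C(1+\tau_0(y)),
\]
where $w$ is the initial velocity of any future timelike maximizer from $x$ to $y$.
\end{lemma}

\begin{proof}
Consider the functions $k_y=(d(\cdot,y)^2-\tau_0(y)^2)/(1+\tau_0(y))$. By \eqref{eq:upper} they are locally bounded above, uniformly in $y$. Each is positive at some point of $\cO$, and $k_y\circ\phi+|p|^2$ is convex in every box. For a convex function on a ball, an upper bound on the ball and a lower bound at the center give a lower bound on the ball. Chaining boxes in the connected manifold $M^*$, we see that the $k_y$ are locally uniformly bounded, hence locally uniformly Lipschitz. The bound on $w$ follows from \eqref{eq:hinge}.
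\end{proof}

The next lemma will prevent our surfaces from becoming long and thin.

\begin{lemma}\label{lm:boxes}
Fix $\varrho,C>0$. For $R\ge1$ let $\mathcal B_R$ be the set of boxes of size $\varrho R$ on whose image $|\tau_0|\le CR$.
\begin{enumerate}
\item $\mathcal B_R$ can be divided into a number of classes bounded independently of $R$, so that in each class either
\[
\phi(0)\in J^+(S_0)\quad\text{and}\quad\phi(0)\ll\phi'(\varrho Re_0/2)
\]
for all $\phi,\phi'$, or the time reverse of this statement holds.
\item The frames $d\phi(0)$, for $\phi\in\mathcal B_1$, are relatively compact in the orthonormal frame bundle of $M^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry we consider only centers in $J^+(S_0)$. The point $\phi(\varrho Re_0/2)$ is reached from some $o\in\cO$ by a maximizer $\zeta$ of length at least $\varrho R/2$. If $w=\dot\zeta(0)$, Lemma \ref{lm:harnack} puts $w/R$ in a fixed compact set of future timelike vectors. By \eqref{eq:upper} and Lemma \ref{lm:convex}(3), the final velocity of $\zeta$, read in $\phi$, is $O(R)$. So $\phi(0)\ll\zeta(1-\eps)$ for some $\eps>0$ independent of $\phi$ and $R$. Sort the boxes according to $o$ and to a finite partition of the compact set, fine enough that $w'-(1-\eps)w$ is future timelike within each class. Lemma \ref{lm:convex}(4) gives $\zeta(1-\eps)\ll\zeta'(1)$.

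(2) By (1) and global hyperbolicity, the centers lie in a compact subset of $M$. Let $\phi_n(0)=x_n\to x$, and let $\partial_t$ be the vertical field of a chart at $x$. Fix $y\ll x$, and let $w_n$ be the initial velocity of a past maximizer from $x_n$ to $y$. Its Lorentzian length is bounded below. It is bounded in the frame $d\phi_n(0)$ by Lemma \ref{lm:convex}(3). Also $\la w_n,\partial_t\ra$ is bounded, because $d(y,\cdot)^2$ is bounded and convex on the vertical lines near $x$. Hence $d\phi_n(e_0)$ stays at bounded hyperbolic distance from $\partial_t$. If $x$ were singular, the horizontal segment from $x_n$ to the particle would eventually lie in the image of $\phi_n$, which is impossible.
\end{proof}

\subsection{Deformations}\label{ss:deform}
Put $G=\mathrm{SO}_0(2,1)\ltimes\R^{2,1}$. By a \emph{rotation} we mean a non-trivial element of $G$ fixing a timelike line pointwise. Let $\cR_{\bb}$ be the set of representations $\pi_1(S\setminus\puct)\to G$ sending the loop around $p_i$ to a rotation of angle $\theta_i$.

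We use the Ehresmann--Thurston principle \cite{CEG}: on a relatively compact slab, every representation close to the holonomy $\rho$ is the holonomy of a nearby structure, and nearby structures with the same holonomy agree, on a slightly smaller slab, up to a small isotopy. It applies to $\rho'\in\cR_{\bb}$ after removing thin tubes around the particles. Indeed each peripheral holonomy is only conjugated by a small element, so the metric may be kept unchanged near the particles. A slab $\{|\tf|<n\}$ remains globally hyperbolic, and we denote by $M(\rho')$ the maximal extension of the deformed slab.

A subset of $\cS(S,\bb)$ is \emph{open}, respectively \emph{null}, if its preimage in each local family $\rho'\mapsto M(\rho')$ is open, respectively of Lebesgue measure zero. We check in Section \ref{sec:generic} that these families are parameterized by manifolds.

We say that space-times $M_n$ \emph{converge to $N$ near a Cauchy surface} if neighborhoods of Cauchy surfaces of $M_n$ and $N$ are described by finitely many charts with fixed domains and converging transition maps.

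\begin{lemma}\label{lm:open}
Suppose that MGHF space-times $M_n$ converge near a Cauchy surface to a globally hyperbolic space-time $N$ containing a uniformly convex Cauchy surface. Then $M_n$ is convex for large $n$.
\end{lemma}

\begin{proof}
With the markings given by the charts, the holonomies converge. Take a slab of $N$ containing both surfaces and deform it to the holonomy of $M_n$. By local uniqueness, the deformed slab shares a neighborhood of a Cauchy surface with $M_n$, so it embeds in $M_n$. The deformation is $C^\infty$-small and trivial near the particles, so the uniformly convex surface remains uniformly convex.
\end{proof}

\section{Cauchy surfaces of bounded mean curvature}\label{sec:flow}

\subsection{Mean curvature flow}
We denote the shape operator by $A$ and put $H=\operatorname{tr}A$. Rescaling $M$, we assume $|H|\le1$ on $S_0$. Given $R_n\ge1$, we write $M_n$ for $M$ with the metric $R_n^{-2}g$. The functions $d$ and $\tau_0$ always refer to $g$.

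\begin{prop}\label{pr:flow}
There are numbers $R_n$, either all equal to $1$ or tending to infinity, smooth Cauchy surfaces $\Sigma_n$, smooth metrics $I_n$ on $\Sigma_n$, and closed discs $P_{n,i}\subset\Sigma_n$ around the particles, such that:
\begin{enumerate}
\item no compact subset of $M$ contains infinitely many $\Sigma_n$, and $|\tau_0|\le CR_n$ on $\Sigma_n$;
\item outside the discs, $I_n$ is induced by $M_n$, and $|H|\le1$ in $M_n$;
\item $I_n$ has curvature at least $-1/4$ and area at least $-8\pi\chi(S,\bb)$;
\item $P_{n,i}$ has diameter $o(1)$ and total curvature at least $m_i-o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
In the slab $\{|\tf|<n+1\}$ consider thin tubes $\{|z|\le\eps_n\}$ around the particles, with $\eps_n\to0$. In each tube replace $|z|^{2\beta}$ by $e^{2\psi}$, where $\psi$ is smooth, radial, superharmonic, and equal to $\beta\log|z|$ near $|z|=\eps_n$. Then $\beta\log\eps_n\le\psi\le\beta\log|z|$. The new spatial metric has curvature $K_0\ge0$, with integral $m_i$.

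We get a smooth Lorentzian metric $\hat g\le g$ with non-negative Ricci tensor. For small $\eps_n$, the function $\tf$ is still temporal, since $e^{-\psi}\le\eps_n^{-\beta}$, and the mean curvature of $S_0$ is unchanged. Surfaces spacelike for $\hat g$ are spacelike for $g$, and curves timelike for $g$ are at least as long for $\hat g$.

Let $\Sigma$ be a $\hat g$-spacelike graph over $S$ in $\{|\tf|\le n\}$, with future unit normal $\nu$. In a tube put $\gamma=-\hat g(\nu,\partial_t)\ge1$. The ambient sectional curvature of $T\Sigma$ is $\gamma^2K_0$, and the area element of $\Sigma$ is $\gamma^{-1}$ times the horizontal one. So this sectional curvature has integral at least $m_i$ over the part of $\Sigma$ in the tube. The intrinsic curvature is the sectional curvature minus $\det A$, and $\det A\le H^2/4$. The Gauss--Bonnet formula gives
\begin{equation}\label{eq:willmore}
\int_\Sigma H^2\ge-8\pi\chi(S,\bb)>0 .
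\end{equation}

Now flow $S_0$ with velocity $H\nu$ for $\hat g$. In a smooth globally hyperbolic space-time with compact Cauchy surfaces and the timelike convergence condition, this flow exists and stays spacelike as long as it remains in a compact set \cite{EH}. In the flow parameter $s$,
\[
\frac{d}{ds}\operatorname{Area}=\int H^2,\qquad \partial_sH=\Delta H-\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big)H .
\]
Spacelike graphs in a compact slab have bounded area. So by \eqref{eq:willmore} the flow touches $\{|\tf|=n\}$ at a first time $s_n<\infty$. Let $\Sigma_n$ be the surface at that time, and put $R_n=\sqrt{1+s_n}$.

Since $|A|^2\ge H^2/2$, the maximum principle gives $H^2\le1/(1+s)$. The point where the moving surface meets a timelike curve moves along the curve with speed at most $|H|$. Hence $|\tau_0|\le2R_n$ on $\Sigma_n$. Pass to a subsequence on which $R_n$ diverges or is bounded, and in the second case replace $R_n$ by $1$. Let $I_n$ be induced by $R_n^{-2}\hat g$, and let $P_{n,i}$ be the intersections with the tubes. There the induced metric is at most the horizontal one, so the discs have small diameter and area. All four statements follow.
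\end{proof}

\subsection{The limit surface}
The following local estimate is proved by a standard blow-up argument.

\begin{lemma}\label{lm:graph}
There is $\eps_0\in(0,1/2)$ with the following property. Suppose that a closed intrinsic ball $B(x,\varrho)$ of a smooth spacelike surface in a flat space-time is compact, and that $|H|\le1/\varrho$ on it. Then there is a function $f$ on the disc of radius $\eps_0\varrho$, with $f(0)=0$, $df(0)=0$ and $|df|\le1/2$, whose graph immerses in $B(x,\eps_0\varrho)$, preserving both fundamental forms and sending $0$ to $x$.
\end{lemma}

\begin{proof}
On such graphs the mean curvature equation is uniformly elliptic, so they satisfy scale-invariant interior $C^{1,\alpha}$ estimates \cite[Theorem 12.4]{GT}. Let $\lambda(y)$ be the supremum of the radii of such graphs centered at $y$. If the lemma fails, there are examples with $\varrho=1$ and $\lambda(x_j)\to0$. Choose $y_j$ at which $(1-\operatorname{dist}(x_j,\cdot))/\lambda$ is at least half its supremum, and rescale so that $\lambda(y_j)=1$. Then $\lambda\ge1/4$ on balls of diverging radius about $y_j$, and $H\to0$.

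A subsequence of the developed universal covers of these balls converges in $C^1$ to a complete maximal surface in $\R^{2,1}$. Such a surface is an entire graph, hence a plane by Calabi's theorem \cite{Cal}. So $\lambda(y_j)\ge2$ for large $j$, a contradiction.
\end{proof}

By Lemmas \ref{lm:graph} and \ref{lm:dep}(2), there is a universal $\eps_1>0$ such that each point $x\in\Sigma_n$ at distance more than $\varrho$ from the discs, with $\varrho\le1$, is the center of a box of size $\eps_1\varrho$ in $M_n$. A causal curve from the box to $\Sigma_n$ lifts to the domain of dependence of the graph. Hence it ends in $B(x,\eps_0\varrho)$ and has length at most $1$ in $M_n$. In particular $|\tau_0|\le(C+1)R_n$ on the box.

\begin{lemma}\label{lm:diam}
The diameters of $(\Sigma_n,I_n)$ are bounded.
\end{lemma}

\begin{proof}
Take a maximal $1$-separated set among the points at distance more than $1$ from the discs. By the preceding remark, the boxes at two distinct points of this set cannot be in the same class of Lemma \ref{lm:boxes}(1). So the connected surface $\Sigma_n$ is covered by a bounded number of balls of radius $2$.
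\end{proof}

We now use the theory of non-collapsing sequences with curvature bounded below. A subsequence of $(\Sigma_n,I_n)$ converges to a compact Alexandrov surface $X$, whose blow-up at each point $q$ is a cone $C_{\Theta_q}$ with $\Theta_q>0$ \cite{BGP}. By Perelman's stability theorem, which also has a pointed version, there are homeomorphisms $\psi_n:X\to\Sigma_n$ under which the distances converge uniformly \cite{Kap}. The curvature measures then converge weakly to that of $X$, which has an atom $2\pi-\Theta_q$ at $q$ (see \cite{AZ} and \cite[Theorem 2.6]{Tro}).

We may assume that each $P_{n,i}$ converges to a point, and we say that this point \emph{carries} the $i$-th particle. Let $Q$ be the set of these points and $X^*=X\setminus Q$. By Proposition \ref{pr:flow},
\begin{equation}\label{eq:mass}
\sum_{i\text{ carried by }q}m_i\le2\pi-\Theta_q<2\pi\qquad(q\in Q).
\end{equation}

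Fix $x\in X^*$. By the existence of $\psi_n$, sufficiently short loops near $\psi_n(x)$ are contractible away from the discs, uniformly for large $n$. So they have trivial holonomy, and the graphs of Lemma \ref{lm:graph} at $\psi_n(x)$ are embedded over a disc of fixed radius. Lemma \ref{lm:dep}(2) gives isometric embeddings
\[
\phi_n:U\to M_n
\]
of a fixed open causal diamond $U\subset\R^{2,1}$, with causally convex images. We call them \emph{charts}. After a diagonal extraction, the graphs converge in $C^1$ and the transition maps between neighboring charts converge. Thus $X^*$ is a $C^1$ spacelike surface in a flat space-time $N^*$, covered by the limit charts.

\begin{lemma}\label{lm:cone}
Near $q\in Q$, the surface $X^*$ is the graph in $\R^{2,1}_{\Theta_q}$ of a function $f$ on a punctured disc, with $\|df\|\to0$ at the apex. At distance $r$ from $q$ the charts can be taken of size comparable to $r$.
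\end{lemma}

\begin{proof}
Repeat the construction above for the blow-ups $\lambda^{-1}X\to C_{\Theta_q}$, using the scale invariance of Lemma \ref{lm:graph} and pointed stability. This gives the statement on the charts. The limit surface is maximal, hence smooth, and intrinsically flat. So $\operatorname{tr}A=\det A=0$, and it is the horizontal punctured cone in $\R^{2,1}_{\Theta_q}$.

Therefore the holonomy of $N^*$ around $q$, conjugated by similarities of ratio $\lambda^{-1}$, converges to the rotation of angle $\Theta_q\in(0,2\pi)$. Such a conjugation preserves the angle and multiplies the translation along the axis by $\lambda^{-1}$. So the holonomy is itself a rotation of angle $\Theta_q$. The axis depends continuously on the rotation. Hence, at every small scale, $X^*$ is $C^1$-close to a horizontal annulus of angle $\Theta_q$ about this axis.

The developing map thus induces a map from a punctured neighborhood of $q$ to $\R^{2,1}_{\Theta_q}$, along which $\|dt\|\to0$ and $r/\operatorname{dist}(q,\cdot)\to1$. Its projection to $C_{\Theta_q}$ is a proper local diffeomorphism of degree one over a small punctured disc.
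\end{proof}

\subsection{Necks}
For each $q\in Q$, fix a small horizontal circle $\kappa=\{r=r_0,\ t=f(0)\}$. By Lemma \ref{lm:cone} it lies in $N^*$. Cutting off $f-f(0)$ at scale $r_0$ deforms $X$, within the charts, to a spacelike surface which is horizontal near $\kappa$.

For large $n$ the holonomy of $M_n$ along the corresponding loop is close to a rotation. So it is a screw motion about a timelike axis, with angle $\Theta_n\to\Theta_q$ and translation length, or \emph{spin}, $\sigma_n\to0$. An orbit of radius $r_0$ of the corresponding one-parameter group gives a closed helix $\kappa_n\subset M_n$, converging to $\kappa$ in the charts. We say that the neck at $q$ is \emph{exact} for $n$ if $\sigma_n=0$ and $\Theta_n=\Theta_q$.

\begin{lemma}\label{lm:neck}
\begin{enumerate}
\item If $q$ carries at least two particles and its neck is exact for infinitely many $n$, then $M$ contains a cluster.
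\item If $q$ carries one particle, then for large $n$ there are isometric embeddings $\Phi_n$ of the diamond $\{|t|+r<r_0\}\subset\R^{2,1}_{\Theta_q}$ in $M_n$, whose edge is $\kappa_n$ and whose transition maps with the charts along $\kappa$ converge.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma_n=0$ and $n$ is large, the same cut-off turns $\Sigma_n$ into a Cauchy surface on which $\kappa_n$ bounds a disc with a round collar of angle $\Theta_n$. The homeomorphism $\psi_n$ shows that the inner side is indeed a disc, and that it meets exactly the particles carried by $q$. Now (1) follows from \eqref{eq:mass}. In case (2) the loop is peripheral, so $\sigma_n=0$, and Lemma \ref{lm:dep}(3) applies.
\end{proof}

\section{Rays and Busemann functions}\label{sec:rays}

In this section we assume that $\tau_0$ is unbounded above. By Lemma \ref{lm:harnack}, as $\tau_0(y)\to\infty$ we have $d(x,y)=\tau_0(y)+O(1)$ and the unit initial directions of maximizers from $x$ to $y$ stay bounded, locally uniformly in $x\in M^*$.

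Each point of $\{0\le\tau_0\le L\}$ is reached from $\cO$ by a maximizer with bounded initial velocity. By Lemma \ref{lm:convex}(4), this whole set is in the past of any $y$ with $\tau_0(y)$ large enough. So \emph{$\tau_0$ is proper on $J^+(S_0)$}.

Fix $o\in\cO$ and put $\tau=d(o,\cdot)$, which is also proper on $J^+(S_0)$. For $x\gg o$ let $u(x)\in T_oM$ be the unit initial direction of any maximizer to $x$. Let $\cA$ be the set of future unit vectors $a\in T_oM$ for which $\gamma_a(s)=\exp_o(sa)$ is defined and maximizing on $[0,\infty)$. By properness and the limit curve argument, $\cA$ is compact, and $u(x)$ approaches $\cA$ as $\tau(x)\to\infty$.

For $a\in\cA$ the Busemann function
\[
b_a(x)=\lim_{s\to\infty}\big(s-d(x,\gamma_a(s))\big)=\lim_{s\to\infty}\frac{s^2-d(x,\gamma_a(s))^2}{2s}
\]
is finite on $M$, the first expression being eventually monotone and bounded. It increases along future causal curves, and $b_a\ge\tau$ on $I^+(o)$. By Lemma \ref{lm:convex}(2) it is concave along geodesics of $M^*$ and along particles. Passing to the limit in the support inequalities, at each $x\in M^*$ we find a future \emph{unit} timelike vector $\eta$ with
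\begin{equation}\label{eq:support}
b_a(\exp_xe)\le b_a(x)-\la\eta,e\ra
\end{equation}
along all geodesics of $M^*$ from $x$. We call $\eta$ a \emph{support vector}.

\begin{prop}\label{pr:cosine}
There is a symmetric function $c$ on $\cA\times\cA$, with $1\le c(a,a')\le-\la a,a'\ra$, such that the following holds. Let $L_n\to\infty$, and suppose
\[
\tau(x_n)/L_n\to s>0,\quad \tau(x'_n)/L_n\to s'>s,\quad u(x_n)\to a,\quad u(x_n')\to a'.
\]
Then
\begin{equation}\label{eq:cosine}
d(x_n,x_n')^2/L_n^2\to\max\{0,\ s^2+s'^2-2ss'c(a,a')\}.
\end{equation}
Moreover $b_{a''}(x_n)/\tau(x_n)\to c(a,a'')$ for all $a''\in\cA$.
\end{prop}

\begin{proof}
Whenever $D=d(\gamma_a(s),\gamma_{a'}(s'))>0$ and $s>0$, define $c_{aa'}(s,s')$ by
\[
D^2=s^2+s'^2-2ss'c_{aa'}(s,s'),
\]
and let $c(a,a')$ be the infimum of these numbers. The reverse triangle inequality gives $c(a,a')\ge1$, and Lemma \ref{lm:convex}(4) at $o$ gives $c(a,a')\le-\la a,a'\ra$. The function $s\mapsto s^2+s'^2-D^2$ is concave while $D>0$ and vanishes at $0$. So $c_{aa'}$ is non-increasing in its first variable.

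We claim that, for all large $s''$,
\begin{equation}\label{eq:swap}
c_{a'a}(s',s'')\le c_{aa'}(s,s').
\end{equation}
Call $c_0$ the right-hand side. At $\gamma_a(s)$ let $\xi=\dot\gamma_a(s)$, and let $e$ be the initial velocity of a maximizer to $\gamma_{a'}(s')$. Lemma \ref{lm:convex}(4) with $y=o$ gives $s'^2\ge-\la s\xi+e,s\xi+e\ra$, that is, $-\la\xi,e\ra\le s'c_0-s$. With $y=\gamma_a(s'')$ it gives
\[
d(\gamma_{a'}(s'),\gamma_a(s''))^2\ge(s''-s)^2+2(s''-s)\la\xi,e\ra+D^2\ge s'^2+s''^2-2s's''c_0,
\]
which is \eqref{eq:swap}. In particular $c$ is symmetric.

Given $\eps>0$, two applications of \eqref{eq:swap} give $s_0$ such that $c_{aa'}(s_0,s')\le c(a,a')+\eps$ for all large $s'$. By monotonicity this bound persists when $s_0$ is increased to $s<s'$, provided $s^2+s'^2-2ss'(c(a,a')+\eps)>0$; this condition keeps $D$ positive on the way. Together with the definition of $c$, this proves \eqref{eq:cosine} for points on the rays. It also proves the last statement on the rays, since $b_{a'}(\gamma_a(s))=s\lim_{s'}c_{aa'}(s,s')$.

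For general sequences, Lemma \ref{lm:convex}(4) at $o$ gives $\gamma_a((s-\eps)L_n)\ll x_n\ll\gamma_a((s+\eps)L_n)$ for large $n$, and similarly for $x_n'$. We conclude by the monotonicity of $d$ and $b_{a''}$ in the causal order.
\end{proof}

\begin{lemma}\label{lm:particle}
Along each particle, towards the future, $\tau\to\infty$ and $b_a/\tau$ has a limit for every $a\in\cA$.
\end{lemma}

\begin{proof}
The first statement is properness. The function $B=\inf_a b_a$ is concave along the particle, and $B/\tau\to1$ by Proposition \ref{pr:cosine}, since $c(a,a)=1$. Concavity forces the proper time $s$ to tend to infinity. Then $b_a/s$ and $B/s$ have finite limits, which are at least $1$.
\end{proof}

\section{Convex surfaces and clusters}\label{sec:proof}

We prove Theorem \ref{thm:main} by treating the two alternatives of Proposition \ref{pr:flow} separately.

\subsection{The case of bounded scale}

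\begin{prop}\label{pr:bounded}
If $R_n=1$, then $M$ contains a cluster.
\end{prop}

\begin{proof}
By Lemma \ref{lm:boxes}(2), after a further extraction the charts $\phi_n$ converge as maps to $M^*$. So, for each $q$, the loops $\kappa_n$ converge in $M^*$ and their free homotopy class is eventually constant. Then $\sigma_n$ and $\Theta_n$ are eventually constant, and the neck is exact. By Lemma \ref{lm:neck} it remains to exclude that each $q$ carries a single particle.

In that case, the embeddings $\Phi_n$ converge near a horizontal circle of radius slightly less than $r_0$. Fix a large $m$. Near this circle $\Phi_m^{-1}\Phi_n$ commutes with the holonomy, so it is the restriction of an isometry $g_n$ of the model, close to the identity. By analytic continuation $\Phi_n=\Phi_m\circ g_n$ on a slightly smaller closed diamond. The images of this diamond therefore stay in a compact subset of $M$. They contain the part of $\Sigma_n$ inside the cut-off region. The rest of $\Sigma_n$ is covered by compact parts of finitely many converging charts. This contradicts Proposition \ref{pr:flow}(1).
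\end{proof}

\subsection{The cone at infinity}
From now on $R_n\to\infty$. After extracting a subsequence and possibly reversing time, the centers of one sequence of charts lie in $J^+(S_0)$. Then $\tau_0/R_n$ is bounded below by a positive constant at some point of that chart, and Section \ref{sec:rays} applies.

To avoid further extractions, limits in the index $n$ are taken along a fixed non-principal ultrafilter, and ``for large $n$'' means for all $n$ in a set of the ultrafilter. By Lemma \ref{lm:convex}(3), the bounded functions $\tau\circ\phi_n/R_n$ converge locally uniformly. The limit is a function $\tau_\infty$ on $N^*$, not identically zero. Where $\tau_\infty(p)>0$, put $u(p)=\lim u(\phi_n(p))\in\cA$. Let $\xi(p)$ be the limit, in the chart, of the unit final directions of the same maximizers. It exists by Lemma \ref{lm:convex}(3).

\begin{lemma}\label{lm:radiant}
The function $\tau_\infty$ is positive. In each chart there is a point $O\in\R^{2,1}$ with $p=O+\tau_\infty(p)\xi(p)$ for all $p$, and $c(u(p),u(p'))=-\la\xi(p),\xi(p')\ra$ for $p\ll p'$. There is a hyperbolic metric $h$ on $X$, with cone angles $\Theta_q$, such that $X$ is a $C^1$ Cauchy surface of
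\[
N=\big((0,\infty)\times X,\ -d\tau_\infty^2+\tau_\infty^2h\big),
\]
and $N^*$ agrees with $N$ near $X^*$.
\end{lemma}

\begin{proof}
Let $p\ll p'$ be points of a chart $U$ with $\tau_\infty(p)>0$. Put $\xi=\xi(p)$ and $O=p-\tau_\infty(p)\xi$, and define $\xi',O'$ likewise. For $s$ slightly less than $\tau_\infty(p)$, the point $O+s\xi$ is a limit of points on the maximizers to $\phi_n(p)$, with $\tau/R_n\to s$. The charts are causally convex, so $d/R_n$ is the Minkowski distance in them. Thus \eqref{eq:cosine} gives
\[
-\la O'-O+s'\xi'-s\xi,\ O'-O+s'\xi'-s\xi\ra=s^2+s'^2-2ss'c(u(p),u(p'))
\]
on an open set of pairs $(s,s')$. Comparing coefficients gives the formula for $c$, and shows that $O'-O$ is null and orthogonal to $\xi$. So $O'=O$.

Any two points of $U$ have a common point in their future, so $O$ is constant on $\{\tau_\infty>0\}\cap U$. If non-empty, this set is open and closed in the convex set $U\cap I^+(O)$, hence equal to it. If $U\not\subset I^+(O)$, we can let $p$ tend to a point of the light cone other than $O$, keeping $p'$ fixed. Then $-\la\xi,\xi'\ra\to\infty$, whereas $c$ is bounded. By connectedness $\tau_\infty>0$ everywhere.

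The map $\xi$ is the developing map of a hyperbolic metric $h$ on $X^*$. The holonomy around $q$ fixes $O$, so $O$ is on the axis, say at $t=0$. In Lemma \ref{lm:cone} we then have $f>r$ and $\|df\|\to0$, so $f(0)>0$. Hence $h$ has a cone point of angle $\Theta_q$ at $q$, and the last statement follows.
\end{proof}

\begin{prop}\label{pr:single}
If each $q\in Q$ carries one particle, then $M$ is convex.
\end{prop}

\begin{proof}
Replace $X$ and $\Sigma_n$, inside $\kappa$ and $\kappa_n$, by the horizontal discs of the diamonds. The regular charts and the maps $\Phi_n$ of Lemma \ref{lm:neck} show that $M_n$ converges to $N$ near a Cauchy surface. The level sets of $\tau_\infty$ are uniformly convex, so Lemma \ref{lm:open} applies.
\end{proof}

\subsection{Vanishing of the spin}
It remains to prove that the necks are exact. The limit alone only says that the spin, measured in $M$, is $o(R_n)$. We first show that a Busemann function can confine points to a chart.

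\begin{lemma}\label{lm:trap}
Let $U'$ be a neighborhood of a point $p$ in a chart. There is $\eps>0$ such that every sequence $y_n\in M$ with
\[
\lim\tau(y_n)/R_n=\tau_\infty(p),\qquad \lim b_{u(p)}(y_n)/\tau(y_n)\le1+\eps
\]
lies in $\phi_n(U')$ for large $n$.
\end{lemma}

\begin{proof}
Put $s=\tau_\infty(p)$, $a=u(p)$ and $p_\pm=p\pm2\lambda\xi(p)$, with $\lambda>0$ so small that the closed diamond between $p_-$ and $p_+$ lies in $U'$. By Lemma \ref{lm:radiant}, $c(u(p_\pm),a)=1$. By hypothesis, $c(\lim u(y_n),a)\le1+\eps$. If $\eps$ is small, \eqref{eq:cosine} gives
\[
\phi_n(p_-)\ll\gamma_a((s-\lambda)R_n)\ll y_n\ll\gamma_a((s+\lambda)R_n)\ll\phi_n(p_+),
\]
and we conclude by causal convexity.
\end{proof}

For $a\in\cA$, the concave functions $b_a\circ\phi_n/R_n$ converge locally uniformly to
\[
b_{a,\infty}(p)=\tau_\infty(p)\,c(u(p),a).
\]
Applying Proposition \ref{pr:cosine} to the points of the maximizers to $\phi_n(p)$ shows that $b_{a,\infty}/\tau_\infty$ is constant on radial segments. So $b_{a,\infty}=\tau_\infty\cosh\delta_a$ for a continuous function $\delta_a\ge0$ on $X^*$. This formula extends $b_{a,\infty}$ to a locally concave function on the regular part of $N$.

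\begin{lemma}\label{lm:affine}
For each $q\in Q$ there is $a\in\cA$ such that $b_{a,\infty}=t$ near the axis through $q$, where $t$ is normalized by $t(O)=0$.
\end{lemma}

\begin{proof}
Take $x_j\in X^*$ with $x_j\to q$ and $u(x_j)\to a$. Then $\cosh\delta_a(x_j)\le-\la u(x_j),a\ra\to1$.

At any $x\in X^*$, a limit $\eta\in\Hyp^2$ of support vectors is a support vector of $b_{a,\infty}$. By homogeneity, $\delta_a\le d_{\Hyp^2}(\eta,\cdot)$ along every developed $h$-geodesic of $X^*$ issuing from $x$, with equality at $x$. So $\delta_a$ is $1$-Lipschitz, and hence $\delta_a\le d_h(q,\cdot)$. Moreover $\delta_a$ decreases at unit speed along the geodesic towards $\eta$, until it vanishes or the geodesic reaches $Q$.

The function $\delta_a$ has at most one zero in $X^*$. Indeed, if $\delta_a(x)=0$, Lemma \ref{lm:trap} applied to points of $\gamma_a$ shows that the unique point of $\gamma_a\cap\Sigma_n$ converges to $x$. If we had $\delta_a(x)<d_h(q,x)$ at points $x$ arbitrarily close to $q$, the previous paragraph would give zeros in $X^*$ arbitrarily close to $q$. So $\delta_a=d_h(q,\cdot)$ near $q$, which is the claim.
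\end{proof}

We choose the circles $\kappa$ small enough to lie in the regions given by this lemma.

\begin{prop}\label{pr:exact}
For each $q\in Q$, the neck at $q$ is exact for large $n$.
\end{prop}

\begin{proof}
Let $b$ be the Busemann function given by Lemma \ref{lm:affine}. Note that $\tau_\infty$ has a constant value $s_*$ on $\kappa$. The proof has three steps.

\medskip\noindent\emph{Step 1: almost radial geodesics from $\kappa_n$ are complete.}
Let $p\in\kappa$ and $a=u(p)$. Take a small neighborhood $U'$ of $p$, relatively compact in a chart, on which $b\circ\phi_n/R_n\to t$. Let $\eps$ be given by Lemma \ref{lm:trap}. The particles do not meet the charts, so by Lemmas \ref{lm:particle} and \ref{lm:trap}
\begin{equation}\label{eq:avoid}
b_a>(1+\eps)\tau\quad\text{on the particles, wherever $\tau$ is large.}
\end{equation}

The concave function $b_{a,\infty}$ touches the smooth function $\tau_\infty$ from above at $p$. So it is differentiable there, with derivative $1$ in the direction $\xi(p)$. By convergence of concave functions, $(p,\xi(p))$ has a neighborhood $W_p$ in the bundle of future unit timelike vectors over $U'$ with the following property. For large $n$, and for all $(x,w)\in W_p$, read in $M$ through $\phi_n$, we have $b_a(x)\le(1+\eps)\tau(x)$, and the derivative of $b_a$ along the $g$-unit vector in the direction $w$ is at most $1+\eps$.

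Along the corresponding unit speed geodesic $\zeta$, concavity and the reverse triangle inequality give
\begin{equation}\label{eq:sector}
\tau(x)+s\le\tau(\zeta(s))\le b_a(\zeta(s))\le(1+\eps)(\tau(x)+s).
\end{equation}
Since $\tau(x)$ is of order $R_n$, the geodesic never meets a particle, by \eqref{eq:avoid}. By properness of $\tau$ it is future complete. By Lemma \ref{lm:trap}, for large $m$ the point $\zeta(s_m)$ at which $\tau=s_*R_m$ lies in $\phi_m(U')$. This is uniform in $(x,w)$, since the lemma applies to arbitrary sequences.

Finitely many $W_p$ cover the radial directions along $\kappa$. Let $W$ be a thin tubular neighborhood of these directions contained in their union, and fix a large $n$. Push $\kappa_n$ along a continuous family of geodesics with initial data in $W$, up to the level $\tau=s_*R_m$. For large $m$ the resulting loop is close to $\kappa_m$ in the charts, hence freely homotopic to it in $M^*$. So $\Theta_n=\Theta_m$, and letting $m\to\infty$ gives $\Theta_n=\Theta_q$.

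\medskip\noindent\emph{Step 2: the asymptotic slope of $b$ is linear.}
For $x\in\kappa_n$ and $w$ in the cone $\Gamma_x\subset T_xM$ spanned by the directions of $W$, put
\[
\hat b_x(w)=\lim_{s\to\infty}b(\exp_x(sw))/s .
\]
The limit exists by concavity and is finite because $b\ge\tau$. Let $w$ be a unit vector, with $\zeta$ and $s_m$ as above. By \eqref{eq:sector}, $s_m/R_m$ has a finite positive limit $s_\infty$. At $\zeta(s_m)$ a support vector $\eta$ of $b_a$ is bounded in the chart $\phi_m$, and $-\la\eta,\dot\zeta\ra\le1+\eps$ by concavity. So the direction of $\zeta$ is bounded in that chart.

Consequently, for $y$ near $s_\infty w$ we can write $\exp_x(R_my)=\phi_m(g_m(y))$, with converging isometries $g_m:T_xM\to\R^{2,1}$. Since $b\circ\phi_m/R_m\to t$, the function $\hat b_x$ is affine near $s_\infty w$, with unit timelike gradient. By homogeneity and connectedness of $\Gamma_x$,
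\[
\hat b_x=-\la v_x,\cdot\ra
\]
for a future unit timelike vector $v_x$.

For nearby base points, the exponential maps fit together into an isometric immersion of a convex set, the sum of a small ball and a cone. On it $b$ is concave, and the asymptotic slope of a concave function does not depend on the base point. So $v$ is parallel along the closed loop $\kappa_n$. It is therefore the direction of the axis of the screw motion.

\medskip\noindent\emph{Step 3: the spin is zero.}
Let $x$ be a minimum point of $b$ on $\kappa_n$, and let $\eta$ be a support vector of $b$ at $x$. By \eqref{eq:support}, the linear function $-\la\eta,\cdot\ra$ has a local minimum at $x$ along the developed helix. The acceleration of the helix is a negative multiple of $\partial_r$, so
\begin{equation}\label{eq:min}
\la\eta,\dot\kappa_n\ra=0,\qquad\la\eta,\partial_r\ra\ge0 .
\end{equation}
Write $\eta=\cosh\alpha\;v+\sinh\alpha\;e$, with $\alpha\ge0$ and $e$ a unit vector orthogonal to $v$. The concave functions $b\circ\phi_n/R_n$ converge to $t$, so $\alpha\to0$ as $n\to\infty$.

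The radial direction along $\kappa$ is spanned by $\partial_t+\mu\partial_r$, for a constant $\mu\in(0,1)$. So there is $\mu'>0$, independent of large $n$, such that $w=v+\mu\partial_r+\mu'e$ belongs to $\Gamma_x$. By \eqref{eq:support} and Step 2, $-\la\eta,w\ra\ge\hat b_x(w)=-\la v,w\ra$. With \eqref{eq:min} this gives
\[
0\le\cosh\alpha-1-\mu\la\eta,\partial_r\ra-\mu'\sinh\alpha\le\sinh\alpha\,\big(\tanh(\alpha/2)-\mu'\big).
\]
For large $n$ this forces $\alpha=0$. Then $\la v,\dot\kappa_n\ra=0$ by \eqref{eq:min}. So the helix is a circle and $\sigma_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $R_n=1$, apply Proposition \ref{pr:bounded}. If $R_n\to\infty$ and each $q\in Q$ carries one particle, apply Proposition \ref{pr:single}. Otherwise some $q$ carries at least two particles, and Proposition \ref{pr:exact} with Lemma \ref{lm:neck}(1) gives a cluster.
\end{proof}

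\section{Generic space-times}\label{sec:generic}

Call a representation in $G$ \emph{regular} if its linear part fixes no non-zero vector. This is an open condition.

\begin{lemma}\label{lm:regular}
The holonomy of every $M\in\cS(S,\bb)$ is regular.
\end{lemma}

\begin{proof}
The stabilizer in $\mathrm{SO}_0(2,1)$ of a non-zero vector preserves a primitive of the area form of $\Hyp^2$. Up to sign, one can take $(\cosh r-1)\,d\varphi$ in polar coordinates, $dx/y$ in the upper half-plane, or $\sinh r\,ds$ in Fermi coordinates, according to the type of the vector. Suppose the holonomy is not regular. Pulling back by the Gauss map of $S_0$, we get a primitive of $\det A$ times the area form. It vanishes near the particles, where $S_0$ is horizontal. Then $\int_{S_0}\det A=0$, and the Gauss--Bonnet formula gives $\chi(S,\bb)=0$, a contradiction.
\end{proof}

Let $Y$ be a surface of genus $l$ with one boundary component and some marked points. Its representations with prescribed peripheral rotation angles form a manifold $P_Y$, the product of $G^{2l}$ and of one conjugacy class for each marked point. Let $\mu_Y:P_Y\to G$ be the boundary holonomy.

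The Lie algebra $\mathfrak g\cong\R^{2,1}\oplus\R^{2,1}$ has the non-degenerate invariant form $((a,x),(a',x'))\mapsto\la a,x'\ra+\la a',x\ra$. By the Fox calculus computation of Goldman \cite{Gol}, which only uses such a form, the image of $d\mu_Y$ is the orthogonal complement of the Lie algebra of the centralizer of the representation. For a regular representation this Lie algebra is zero, so $\mu_Y$ is a submersion there. Taking for $Y$ the complement of an unmarked disc in $S$, we see that the regular representations form a manifold $\cR^\circ_{\bb}\subset\cR_{\bb}$.

\begin{lemma}\label{lm:null}
Let $\Delta\subset S$ be a disc containing at least two marked points, of total mass less than $2\pi$. The set of $\rho\in\cR^\circ_{\bb}$ such that $\rho(\partial\Delta)$ is a rotation has measure zero.
\end{lemma}

\begin{proof}
Let $Y$ be either side of $\partial\Delta$. It is not a disc with at most one marked point, since otherwise $S$ would be a sphere with total mass less than $4\pi$, and $\chi(S,\bb)$ would be positive. So $P_Y$ has at least two factors. Hence the set $Z_Y\subset P_Y$ of tuples whose linear parts have a common fixed point in $\Hyp^2$ is null.

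Let $E_Y\subset P_Y$ be the set where $\mu_Y$ is a rotation. At a point of $E_Y$, any fixed vector is parallel to the axis of that rotation. So the points of $E_Y\setminus Z_Y$ are regular, and $\mu_Y$ is a submersion at them. Rotations form a hypersurface of $G$, so $E_Y$ is null.

Now let $\rho\in\cR^\circ_{\bb}$ send $\partial\Delta$ to a rotation. If neither of its restrictions to the two sides were regular, both would fix the direction of the axis, and $\rho$ would not be regular. So it is regular on one side, say $Y'$. Let $Y$ be the other side. The space $\cR_{\bb}$ is the fiber product of $P_Y$ and $P_{Y'}$ over $G$, and $\mu_{Y'}$ is a submersion at $\rho|_{Y'}$. Hence the restriction map $\cR_{\bb}\to P_Y$ is a submersion near $\rho$. The set in the statement is the preimage of $E_Y$, so it is null near each of its points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
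Consider a local family $\rho'\mapsto M(\rho')$. By Lemma \ref{lm:regular} it is parameterized by an open subset of the manifold $\cR^\circ_{\bb}$. The set where $M(\rho')$ is convex is open, by Lemma \ref{lm:open}. If $M(\rho')$ is not convex, it contains a cluster by Theorem \ref{thm:main}. The cluster projects to a disc $\Delta\subset S$ as in Lemma \ref{lm:null}, and $\rho'(\partial\Delta)$ is a rotation. There are countably many isotopy classes of such discs, so the non-convex members of the family form a null set. In particular the convex ones are dense. The parameterization by $T\cT(S,\puct)$ is then given by \cite[Corollary G]{BS}.
\end{proof}

\end{document}
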